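# The capacity of the multi-antenna cellular uplink to within a constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Shannon capacity of a large cellular uplink with Poisson users and $N$-antenna base stations that cooperate in clusters of any size. The gap per spatial stream depends only on the path-loss exponent $\alpha$, and the converse holds for all codes at all powers. In particular, the $N^{\alpha/2}$ law that Govindasamy, Bliss and Staelin found for linear receivers gives the capacity to within a constant per user. We also prove that if the whole network cooperates but must learn the fading, the capacity per cell is bounded in the power for arbitrary inputs. We find the sharp growth of this ceiling with the coherence time.

## 1. Model and results

Base stations lie on the hexagonal lattice, with cells of area 1. A *box* of side $s=2^i$ is the union of $s^2$ cells whose lattice coordinates form a dyadic square. Each box of side $2s$ is the parent of four boxes of side $s$. The network is a box $\Omega$ with $B$ cells.

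Each base station has $N$ antennas. Single-antenna users form a Poisson process of intensity $K\ge1$ in $\Omega$, and $J$ denotes their number. With users at $x_j$ and base stations at $y_b$,
$$Y_b(t)=\sum_j \sqrt{\ell_{bj}}\,g_{bj}(t)X_j(t)+Z_b(t),\qquad \ell_{bj}=|x_j-y_b|^{-\alpha},\quad \alpha>2 .$$
The vectors $g_{bj}$ and $Z_b$ are independent and $\mathcal{CN}(0,I_N)$, and the noise is white. Users have independent uniform messages $M_j$ and average power at most $P$. They do not know the fading.

Codes may depend arbitrarily on all positions. Thus power control, scheduling, rate splitting, lattice codes and interference decoding are all allowed. The *capacity per cell* is the sum capacity, averaged over positions and divided by $B$. Our estimates hold for both its lower and upper limits as $B\to\infty$.

Logarithms are natural. Constants $C$, and those implied by $O(\cdot)$, depend only on $\alpha$. Put
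$$\mu=\min(N,K),\qquad \nu=\max(N,K).$$

### Known fading and limited cooperation

Let the fading be independent over time and known to the receivers. Divide the network into boxes of $L$ cells, called *clusters*. The base stations of a cluster pool their signals and decode the users located in it. The case $L=1$ is the ordinary cellular network. Define
$$S=N(\nu/N)^{\alpha/2},\qquad I_0=\mu^{\alpha/2}(NL)^{1-\alpha/2},\qquad \gamma=\frac S{I_0}=(\nu/\mu)^{\alpha/2}L^{\alpha/2-1}.$$

**Theorem 1.** For all $N,K\ge 1$, all $L\in\{1,4,16,\dots\}$ and all $P>0$, the capacity per cell is
$$\mathcal C=\mu\left[\log\Big(1+\frac{S}{P^{-1}+I_0}\Big)+O(1)\right].$$
In particular,
$$\sup_P\,\mathcal C=\min(N,K)\left[\frac\alpha2\Big|\log\frac NK\Big|+\Big(\frac\alpha2-1\Big)\log L+O(1)\right].$$
If $N\ge K$, the following also hold.

**(a)** The upper bound remains valid when each user is decoded from its own set of $L$ base stations within distance $2\sqrt L$, such as the $L$ nearest.

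**(b)** For $L=1$, Gaussian codes at equal power with linear MMSE receivers attain the formula.

### Unknown fading and unlimited cooperation

Now let the fading be constant on blocks of $T$ symbols, independent between blocks, and unknown to everyone. All base stations decode jointly.

**Theorem 2.** For all $N,K,T\ge1$ and all $P\ge(4T)^{\alpha/2-1}$, the capacity per cell is
$$\mathcal C_{\rm nc}=\min(N,K)\Big(\frac\alpha2-1\Big)\log^+\frac TN+O(N+K).$$
The upper bound holds for every $P$, even if all users encode jointly and have perfect output feedback.

### Previous work

Govindasamy, Bliss and Staelin [1] found that linear MMSE reception gives a signal-to-interference ratio of order $(N/K)^{\alpha/2}$. Jindal, Andrews and Weber [2] proved related bounds for ad hoc networks. Govindasamy and Bergel [3] found the further factor $L^{\alpha/2-1}$ for cooperating base stations as $N\to\infty$. These results evaluate particular schemes with Gaussian codes. They do not bound what other codes can do.

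General converses for interference channels do not close this gap. The conditions under which treating interference as noise is known to be nearly optimal [4] fail as $P\to\infty$ in a fixed geometry. The aligned-images bounds of Davoodi and Jafar [5] have an error of order $\log\log P$, so they give no ceiling in $P$. Nor is a ceiling automatic: with fading known to the transmitters, ergodic alignment [6] gives rates that grow like $\log P$, however many interferers there are.

Lozano, Heath and Andrews [7] argued that even full cooperation saturates when the fading must be learned. They proved this for inputs $\sqrt P X$ with the law of $X$ fixed. Villacrés and Koch [8] pointed out that such inputs saturate even on point-to-point channels of unbounded capacity. They proved saturation for noncooperating nodes that all use the same input law, and explicitly left the cooperative case open. The 2025 extension [9] keeps both restrictions between cells.

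To my knowledge, Theorem 1 is the first constant-gap capacity result for this network over all codes. Theorem 2 settles the cooperative saturation question for planar networks with power-law path loss, and gives the matching rate. The main new tool for Theorem 1 is Theorem 3, a comparison of receivers whose error does not depend on the power.

## 2. A comparison theorem for fading receivers

A random $k\times J$ matrix $H$ defines a *receiver*. On input $X\in\mathbb C^J$ it outputs $Y=(H,HX+Z)$, where $Z\sim\mathcal{CN}(0,I_k)$. The matrix and noise are drawn independently at each use.

Fix weights $w_j>0$. Write $W=\operatorname{diag}(w)$ and $\|x\|^2=x^*Wx$. The *reference receiver* $R(k,w)$ has matrix $GW^{1/2}$, where $G$ has $k$ rows and independent $\mathcal{CN}(0,1)$ entries. We use two conditions on $H$.

* **(D) on a set $\mathcal S$ of coordinates.** For every $\delta$ supported on $\mathcal S$, the density of $H\delta+Z$ is at most $\pi^{-k}(1+\|\delta\|^2)^{-k}$.
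* **(V) with excess $\Delta$.** For every $\Gamma\succeq0$,
$$\mathbb E\log\det(I+H\Gamma H^*)\le k\log(1+\operatorname{tr}W\Gamma)+\Delta .$$

Independent Gaussian entries with variance at least $w_j$ in column $j$ give (D) on all coordinates. By Jensen's inequality, the reference receiver also satisfies (V) with $\Delta=0$.

**Theorem 3.** Let $H$ satisfy (D) on $\mathcal S$ and (V). Let $(M,X^n)$ be any finitely supported random pair in which the input coordinates outside $\mathcal S$ are functions of $M$. Then
$$I(M;Y^n)\le I\big(M;R(k+3,w)^n\big)+n(\Delta+8k+15).$$

The proof reveals a description $U$ of the input. This description is coarse enough to be nearly determined by $k+3$ antennas. It is also fine enough that further refinement costs about $k+2$ nats for each unit decrease in log-variance.

**Proof.** It suffices to treat $n=1$, as for less noisy channels [10]. Indeed, writing $R=R(k+3,w)$,
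$$I(M;Y^n)-I(M;R^n)=\sum_t\big[I(M;Y_t\mid Y^{t-1},R_{t+1}^n)-I(M;R_t\mid Y^{t-1},R_{t+1}^n)\big],$$
and the one-letter statement applies to each conditional law of $(M,X_t)$.

Write $R_m=R(m,w)$. The auxiliary variables below, together with $(M,X)$, are independent of the channel matrices and noises. Define
$$\tau_U=1+\operatorname{tr}\big(W\operatorname{Cov}(X\mid U)\big),\qquad \Lambda(U)=\mathbb E\log\tau_U,$$
$$F_m(U)=\inf_V\{I(X;V\mid U)+m\Lambda(U,V)\}.$$
For constant $U$ we write $\tau$ and $F_m$. The law of total variance and Jensen's inequality give $\Lambda(U,V)\le\Lambda(U)$.

We need two standard facts. First, a nonnegative integer variable $\eta$ has entropy $\mathsf H(\eta)\le\mathbb E\eta+1$. Second, for a probability measure $\omega$ and a cost $c\ge0$, there is a variable $U'$ with
$$-\mathbb E\log\int e^{-c(X,u)}\,\omega(du)\ \ge\ I(X;U')+\mathbb E\,c(X,U').\tag{1}$$
To obtain it, draw $U'$ given $X$ from the law proportional to $e^{-c(X,u)}\omega(du)$.

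*Step 1: upper bounds.* Gaussian inputs maximize entropy for a given covariance. Hence (V) and the chain rule give
$$I(X;Y\mid U)\le k\Lambda(U)+\Delta,\qquad I(X;R_m\mid U)\le F_m(U).\tag{2}$$

*Step 2: a lower bound.* Suppose the density bound in (D) holds for all differences of points in the conditional support of $X$ given $U$. We claim that
$$I(X;Y\mid U)\ge F_{k+1}(U)-\Lambda(U)-3k-2.\tag{3}$$
We prove this for constant $U$. The general case follows by conditioning and averaging.

We start with the energy method from the theory of projections [11]. Let $\varphi$ be the density of $Z$, and let $\mathsf h$ denote differential entropy. Then
$$\mathsf h(HX+Z\mid H)=-\mathbb E\log\sum_{x'}P_X(x')\,\varphi\big(H(X-x')+Z\big).$$
Apply Jensen's inequality conditionally on $X$. Since $\int\varphi=1$, the mean of $\varphi(H\delta+Z)$ is at most the density bound in (D). Subtract $\mathsf h(Z)=k\log\pi e$ and use (1). This gives a variable $X'$ with
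$$I(X;Y)\ge I(X;X')+k\,\mathbb E\log D-k,\qquad D=1+\|X-X'\|^2 .$$

Put $\eta=\lfloor\log^+(\tau/D)\rfloor$ and $V=(X',\eta)$. On $\{\eta\ge1\}$ we have $\tau_V\le\mathbb E[D\mid V]\le\tau e^{-\eta}$. Also $\mathbb E\tau_V\le\tau$. Hence $\mathbb E[e^\eta\tau_V]\le2\tau$, and so
$$\mathbb E\eta\le\log\tau-\Lambda(V)+1.$$
Now use $\log D\ge\log\tau-\eta-1$ and $I(X;X')\ge I(X;V)-\mathbb E\eta-1$:
$$\begin{aligned}I(X;Y)&\ge I(X;V)+k\log\tau-(k+1)\mathbb E\eta-2k-1\\&\ge I(X;V)+(k+1)\Lambda(V)-\log\tau-3k-2 .\end{aligned}$$
This proves (3).

*Step 3: the description.* Set $m=k+2$. Choose $U$, generated from $X$ alone, with
$$I(X;U)+m\Lambda(U)\le F_m+1.$$
Every pair $(U,V)$ competes in the infimum defining $F_m$. Therefore
$$F_m(U)\ge m\Lambda(U)-1.\tag{4}$$
We claim also that
$$I(X;U\mid R_{m+1})\le2m+3.\tag{5}$$

Let $a(u)=\mathbb E[X\mid U=u]$, let $t(u)$ be the value of $\tau_U$ at $u$, and put $D(x,u)=1+\|x-a(u)\|^2$. For an output $R_{m+1}=(GW^{1/2},y)$, define
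$$q(u,R_{m+1})=t(u)^{-m}\exp\big(-|y-GW^{1/2}a(u)|^2/t(u)\big).$$
The variational formula for relative entropy gives
$$I(U;R_{m+1})\ge\mathbb E\log q(U,R_{m+1})-\mathbb E\log\int q(u,R_{m+1})\,P_U(du).\tag{6}$$
Given $X$, the vector $y-GW^{1/2}a(u)$ is $\mathcal{CN}(0,D(X,u)I_{m+1})$. So the first term of (6) equals $-m\Lambda(U)-(m+1)$. Moreover $\mathbb E[q(u,R_{m+1})\mid X]=e^{-c(X,u)}$, where
$$c(x,u)=m\log t(u)+(m+1)\log\big(1+D(x,u)/t(u)\big).$$
By Jensen's inequality and (1), there is a variable $U'$ with
$$-\mathbb E\log\int q\,dP_U\ge I(X;U')+\mathbb Ec(X,U').$$

Put $\eta=\lfloor\log(1+D(X,U')/t(U'))\rfloor$ and $V=(U',\eta)$. Then $\tau_V\le t(U')e^{\eta+1}$, so
$$F_m\le I(X;U')+\mathbb E\eta+1+m\,\mathbb E[\log t(U')+\eta+1]\le I(X;U')+\mathbb Ec(X,U')+m+1 .$$
Substituting in (6),
$$I(U;R_{m+1})\ge F_m-m\Lambda(U)-2m-2\ge I(X;U)-2m-3.$$
Since $U-X-R_{m+1}$ is a Markov chain, this is (5).

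*Step 4: conclusion.* We have $I(M;Y\mid U)=I(X;Y\mid U)-I(X;Y\mid U,M)$. Given $M$, differences of inputs are supported on $\mathcal S$, so (3) applies to the last term. Together with (2), this gives
$$I(M;Y\mid U)\le(k+1)\Lambda(U)-F_{k+1}(U,M)+\Delta+3k+2 .$$
For the reference receiver with $k+1$ antennas, (3), (4) and (2) give
$$I(M;R_{k+1}\mid U)\ge(k+1)\Lambda(U)-F_{k+1}(U,M)-3k-6 .$$
Subtracting, and then adding two antennas,
$$I(M;Y\mid U)\le I(M;R_{k+3}\mid U)+\Delta+6k+8.$$
Adding $I(M;U)$ to both sides yields
$$I(M;Y)\le I(M;R_{k+3})+I(M;U\mid R_{k+3})+\Delta+6k+8 .$$
Finally, $I(M;U\mid R_{k+3})\le I(X;U\mid R_{k+3})\le2k+7$ by (5). ∎

## 3. Determinant and geometric estimates

**Lemma 4.** Let $H$ have $k$ rows and columns $h_j$. Let $A$ be a set of columns and let $\kappa\ge1$. Suppose that, given $H_A$, the other columns are centered and uncorrelated, with $\mathbb E|h_j|^2\le\kappa kw_j$. Then (V) holds with
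$$\Delta=\mathbb E\log\det\Big(\kappa I+\sum_{j\in A}\frac{h_jh_j^*}{kw_j}\Big).$$

**Proof.** Put $\tau=1+\operatorname{tr}W\Gamma$, $\Psi=H_A(kW_A)^{-1/2}$ and $\Xi=\kappa I+\Psi\Psi^*$. Concavity of $\log\det$ gives
$$\log\det(I+H\Gamma H^*)\le\log\det(\tau\Xi)+\tau^{-1}\operatorname{tr}\big(\Xi^{-1}(I+H\Gamma H^*)\big)-k .$$
We bound the mean of the trace. The identity contributes at most $k$. The columns in $A$ contribute at most $k\sum_{j\in A}w_j\Gamma_{jj}$, because $\Psi^*\Xi^{-1}\Psi\preceq I$. Each other column contributes at most $kw_j\Gamma_{jj}$, and the remaining cross terms have mean zero. The total is at most $k\tau$. ∎

For $\lambda\ge\kappa>0$, Hadamard's inequality gives
$$\log\det\Big(\kappa I_k+\sum_jv_jv_j^*\Big)\le k\log\lambda+\sum_j\log(1+|v_j|^2/\lambda).\tag{7}$$
We use (7) together with Jensen's inequality over the fading and Campbell's formula over the positions.

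**Weights.** A box $Q$ of side $s$ has diameter at most $2s$, and every point of its parent $Q'$ lies within $2s$ of $Q$. Define
$$w_Q(x)=(4s+\operatorname{dist}(x,Q))^{-\alpha},\qquad Q^+=\{x:\operatorname{dist}(x,Q)\le4s\}.$$
From now on $\kappa=4^\alpha$. The triangle inequality gives
$$w_{Q'}\le w_Q\le2^\alpha w_{Q'}.\tag{8}$$
It also gives, whenever $\operatorname{dist}(y,Q)\le 2s$,
$$|x-y|^{-\alpha}\ge w_Q(x)\ \text{ for all }x,\qquad |x-y|^{-\alpha}\le\kappa w_Q(x)\ \text{ for }x\notin Q^+ .\tag{9}$$

**Two sums.** Let $\beta(x)=\sum_b|x-y_b|^{-\alpha}$, summed over the whole lattice. This is at most $C$ times its largest term. Since $\int_{\mathbb R^2}\log(1+t|z|^{-\alpha})\,dz=Ct^{2/\alpha}$, we get
$$\int_{\rm cell}\log(1+t\beta(x))\,dx\le\min\{Ct^{2/\alpha},\ \log(1+t)+C\}.\tag{10}$$

Let $d_Q(x)$ be the distance from $x$ to the nearest base station of $Q$. Outside $Q$ it is at least $1/2$. For each integer $u\ge1$, at most $C(s+u)$ cells outside $Q$ have $\inf d_Q\in[u/2,(u+1)/2)$. So for $r\ge s$,
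$$\sum_{\text{cells outside }Q}\ \sup_{x\in\text{cell}}\log\Big(1+\frac{r^\alpha}{d_Q(x)^\alpha}\Big)\le C\sum_{u\ge1}(s+u)\log\big(1+(2r/u)^\alpha\big)\le Cr^2.\tag{11}$$

**Lemma 5.** Let $Q$ be a cluster and $k=NL$. Consider a matrix with one row for each antenna of $Q$, whose entries are independent and centered, with variances at most $\ell_{bj}$. It satisfies (V) for the weights $w_Q(x_j)$ with an excess $\Delta_Q$ whose mean over positions obeys
$$\mathbb E\Delta_Q\le\begin{cases}k\log\gamma+Ck,&K\ge N,\\ KL(\tfrac\alpha2-1)\log L+Ck,&K\le N.\end{cases}$$

**Proof.** By (9), Lemma 4 applies with $A$ the set of users in $Q^+$. For these users,
$$\frac{\mathbb E|h_j|^2}{kw_Q(x_j)}\le CL^{\alpha/2-1}\min\{\beta(x_j),\,L\,d_Q(x_j)^{-\alpha}\}.$$

If $K\ge N$, use (7) with $\lambda=\kappa\gamma$. The set $Q^+$ meets at most $CL$ cells. By (10) with $t=C(N/K)^{\alpha/2}$, the sum over users has mean at most $CLK\cdot N/K=Ck$.

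If $K\le N$, use (7) with $\lambda=\kappa$. Users in $Q$ contribute at most $KL[(\frac\alpha2-1)\log L+C]$ by (10). The others contribute at most $CKL$ by (11). ∎

## 4. The converse in Theorem 1

For each configuration of positions, fix a code of length $n$. By Fano's inequality it suffices to bound $\frac1n\sum_jI(M_j;\text{output used to decode }j)$. We prove two bounds:
$$\mathcal C\le\mu[\log(1+PS)+C],\qquad \mathcal C\le\mu[\log\gamma+C].\tag{12}$$
They imply the converse, because $\min(PS,\gamma)\le2S/(P^{-1}+I_0)$.

### 4.1 The power-limited bound

Let all base stations cooperate. The sum rate is then at most $\mathbb E\log\det(I+PHH^*)$, where $H$ is the matrix of the whole network. Its columns satisfy $\mathbb E|h_j|^2\le N\beta(x_j)$. Apply (7) and (10), with $\lambda=1$ if $K\le N$ and with $\lambda=1+PS$ if $K\ge N$. This gives the first bound in (12).

### 4.2 Summing over scales

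Let $M_Q$ denote the messages of the users in a box $Q$.

**Lemma 6.** Assign to each box $Q$ of side $s$ a positive integer $k_Q$, which may depend on the positions, with $\mathbb Ek_Q^2\le\bar k^2$. Put
$$\Phi(Q)=\tfrac1nI\big(M_Q;R(k_Q,w_Q)^n\big).$$
Then, uniformly over codes, as $B\to\infty$,
$$\frac1B\,\mathbb E\sum_{Q\text{ of side }s}\Phi(Q)\le\frac{C\bar k}{s^2}+o(1).$$

**Proof.** Extend the definitions to larger boxes by letting $k_{Q'}$ be 3 plus the largest $k_Q$ among the children of $Q'$.

By (8), a child's receiver satisfies (D) and (V) for its parent's weights, with $\Delta=k_Q\alpha\log2$. Theorem 3 gives
$$\Phi(Q)\le\tfrac1nI\big(M_Q;R(k_{Q'},w_{Q'})^n\big)+Ck_{Q'} .$$
The four children have independent messages, so
$$\sum_{Q\text{ child of }Q'}\Phi(Q)\le\Phi(Q')+Ck_{Q'}.$$
Iterate this inequality up to $\Omega$.

There are $B/(s^24^i)$ boxes $i$ levels above side $s$. Bounding a maximum of squares by their sum, each such box has
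$$(\mathbb Ek_{Q'}^2)^{1/2}\le3i+2^i\bar k\le3\cdot2^i\bar k.$$
The error terms therefore have total mean at most $CB\bar k/s^2$.

At the root, $\Phi(\Omega)\le k_\Omega\log(1+PJ)$. By Cauchy–Schwarz, its mean is at most $C\bar k\sqrt B\log(2+PKB)=o(B)$. ∎

The power enters this proof only at the root.

### 4.3 The case $K\ge N$

Let $k=NL$. By (9) and Lemma 5, the receiver of a cluster $Q$ satisfies (D) and (V) for $w_Q$. By Theorem 3, the cluster's sum rate is at most $\Phi(Q)+\Delta_Q+Ck$, where $k_Q=k+3$. Lemmas 5 and 6 now give $\mathcal C\le N(\log\gamma+C)$.

### 4.4 The case $K\le N$

We work in the setting of part (a), which includes fixed clusters. Let $k=NL$, and choose a power of two $s$ with
$$k/K\le s^2<4k/K.$$
Then $s\ge\sqrt L$. Fix a box $Q$ of side $s$ and a user $j\in Q$, and write $w_l=w_Q(x_l)$. The $k$ antennas that decode $j$ lie within $2s$ of $Q$.

A direct use of Theorem 3 would lose $O(k)$ on this single user. We instead apply it to $k$ copies of the user, so that each copy loses $O(1)$.

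*Isolating the user.* Call the users outside $Q^+$ *far*. Reveal and subtract the signals of all users in $Q^+$ other than $j$. Since messages are independent, this can only increase the information about $M_j$.

Let $h$ be the channel vector of user $j$. Rotate the antennas by a unitary matrix, depending only on $h$, that moves $h$ to the last coordinate. The resulting receiver $Y_j$ has matrix
$$\begin{pmatrix}0&H_0\\ |h|&a\end{pmatrix},$$
where the first column belongs to $j$ and the rest belong to far users. Given $h$, the far columns are independent centered Gaussian vectors. By (9), column $l$ has covariance between $w_lI$ and $\kappa w_lI$.

*Making copies.* Replace $j$ by $k$ users with the same encoder, the same weight $w_j$, and independent messages $\tilde M=(M^{(1)},\dots,M^{(k)})$. Let $H_1$ have $k$ rows which, given $(h,H_0)$, are independent copies of $a$. Let $\tilde Y$ be the receiver with $2k-1$ antennas and matrix
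$$\tilde H=\begin{pmatrix}0&H_0\\ |h|I_k&H_1\end{pmatrix}.$$
For each copy, the first $k-1$ antennas and that copy's own antenna reproduce $Y_j$. The copies have independent messages, so
$$k\,I(M_j;Y_j^n)\le I(\tilde M;\tilde Y^n).\tag{13}$$

*Checking (D).* Let $\delta$ be supported on the far users. Given $h$, the first $k-1$ coordinates of $\tilde H\delta+Z$ are Gaussian with covariance at least $(1+\|\delta\|^2)I$.

Now condition also on $H_0$ and the first $k-1$ noises. The entries of $a$ remain independent, and $a_l$ has conditional variance at least $w_l$. This is because a Schur complement of a matrix $\succeq w_lI$ is at least $w_l$. So the last $k$ coordinates are conditionally independent Gaussians of variance at least $1+\|\delta\|^2$. Multiplying the two density bounds proves (D) on the far users.

*Checking (V).* Given $h$, the far columns of $\tilde H$ are independent and centered, and each entry of column $l$ has variance at most $\kappa w_l$. Apply Lemma 4 with $A$ the set of copies. Since $\mathbb E|h|^2\le N\beta(x_j)$ and $w_j=(4s)^{-\alpha}$,
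$$\Delta\le k\log\big(1+s^\alpha\beta(x_j)/L\big)+Ck .\tag{14}$$

*Comparing.* The inputs of the copies are functions of $\tilde M$, so Theorem 3 applies. Let $\tilde R$ be the reference receiver with $2k+2$ antennas that hears the copies and the far users. Using independence of the messages again,
$$I(\tilde M;\tilde Y^n)-n(\Delta+Ck)\le I(\tilde M;\tilde R^n)\le\sum_{c=1}^kI\big(M^{(c)};\tilde R^n\mid M^{(c')},\,c'\ne c\big).\tag{15}$$
Each term on the right is the information about $M_j$ at a reference receiver with $2k+2$ antennas that hears only $j$ and the far users.

That receiver can be simulated from $R(k_Q,w_Q)$ in the original network, where
$$k_Q=2k+2+\#\{\text{users in }Q^+\}.$$
To do so, project onto a $(2k+2)$-dimensional subspace orthogonal to the columns of the other users in $Q^+$, chosen as a function of those columns. Combining (13)–(15) and dividing by $nk$,
$$\tfrac1nI(M_j;Y_j^n)\le\tfrac1nI\big(M_j;R(k_Q,w_Q)^n\big)+\log\big(1+s^\alpha\beta(x_j)/L\big)+C .$$

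The receiver on the right is the same for every $j\in Q$. The first terms therefore sum to at most $\Phi(Q)$. The number of users in $Q^+$ is Poisson with mean at most $CKs^2\le Ck$, so Lemma 6 applies with $\bar k=Ck$. With (10), we obtain
$$\mathcal C\le Ck/s^2+K\big[\log(1+s^\alpha/L)+C\big]\le K(\log\gamma+C).$$
This proves (12), the converse, and part (a). ∎

## 5. Achievability in Theorem 1

**Proposition 7.** Let $0<p\le1/I_0$. One can select active users, with mean number at most $\mu$ in each cell, so that the following holds. Active users send Gaussian codewords of power $p$. Each cluster jointly decodes its own active users and treats the others as noise. The mean rate per cell is at least $\mu(\log(pS)-C)$.

Taking $p=(P^{-1}+I_0)^{-1}$ gives the lower bound in Theorem 1, since rates are nonnegative.

**Proof.** We may assume $pS\ge1$. Put $k=NL$.

*Selection.* If $K<N$, add fictitious Poisson points to raise the intensity to $\nu$. Call all points, real or fictitious, *candidates*. Each candidate is real independently with probability $\mu/N$.

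In each cluster, match antennas to candidates by a dyadic procedure in the spirit of [12]. First match each base station's antennas to the nearest candidates in its own cell, as far as possible. Then, for boxes of side $2,4,\dots,\sqrt L$ in turn, match as many leftover antennas and candidates as possible within each box, uniformly at random.

The real matched candidates are active. These random choices are fixed before transmission. By symmetry of the tree of boxes, all cells have the same mean number of matched candidates, which is at most $N$. So the mean number of active users per cell is at most $\mu$.

*Lengths of the pairs.* Let $\xi_i$ be Poisson with mean $\nu4^i$. After the stage of side $2^i$, the mean fraction of unmatched antennas is
$$\mathbb E\big(1-\xi_i/(N4^i)\big)^+\le\mathbb E\big(1-\xi_i/\mathbb E\xi_i\big)^+\le(\nu4^i)^{-1/2}.\tag{16}$$
Let $\mathcal M$ be the matched candidates of a cluster $Q$, and let $\rho_j$ be the length of the pair containing $j$. We claim that
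$$\mathbb E\sum_{j\in\mathcal M}\log^+\big(\rho_j\sqrt{\nu/N}\big)\le Ck.\tag{17}$$

For $\rho$ up to the circumradius, the part of a cell within $\rho$ of its center has area at least $\rho^2$. So the squared distance of the $u$th nearest candidate in the cell, counted as zero if there is none, has mean at most $u/\nu$. Since $u\le N$ and $\log^+z\le z^2$, the first stage contributes at most $k$. By (16), the later stages contribute at most
$$k\sum_{i\ge1}(\nu4^{i-1})^{-1/2}\log(2^{i+1}\sqrt\nu)\le Ck.$$
This proves (17).

*Removing fictitious users.* Let $\Sigma=I+p\sum_lh_lh_l^*$, summed over the active users outside $Q$. For $\mathcal A\subseteq\mathcal M$, put
$$f(\mathcal A)=\mathbb E\log\det\Big(\Sigma+p\sum_{j\in\mathcal A}h_jh_j^*\Big)-\mathbb E\log\det\Sigma ,$$
with expectations over the fading. The cluster achieves the sum rate $f(\mathcal A)$, where $\mathcal A$ is its set of active users.

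The increment of $f$ on adding a user decreases as the set grows. Add the members of $\mathcal M$ in a fixed order, keeping each with probability $\mu/N$. This shows that $\mathbb Ef(\mathcal A)\ge(\mu/N)\,\mathbb Ef(\mathcal M)$. It remains to prove
$$\mathbb Ef(\mathcal M)\ge k(\log(pS)-C).$$

*Interference.* Let $r=\sqrt{k/\mu}\ge\sqrt L$. Then $pk\le k/I_0=r^\alpha$. By (7) and (11),
$$\mathbb E\log\det\Sigma\le C\mu r^2=Ck.$$

*Signal.* Let $H'$ be the square matrix from $\mathcal M$ to the matched antennas. The first term of $f(\mathcal M)$ is at least $\mathbb E\log\det(pH'^*H')$.

Write $H'=H_d+H_o$, where the block-diagonal part $H_d$ joins each base station to its own partners. The function $z\mapsto\log|\det(H_d+zH_o)|$ is subharmonic. Also, $H_o$ is independent of $H_d$ and its law is invariant under a common phase rotation. Hence
$$\mathbb E\log|\det H'|\ge\mathbb E\log|\det H_d|.$$

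For a standard complex Gaussian $u\times u$ matrix $G$, the variable $|\det G|^2$ is a product of independent Gamma variables of shapes $1,\dots,u$. So for $u\le N$,
$$\mathbb E\log|\det G|^2\ge u\log u-2u\ge u\log N-3N.$$
Combining these estimates with (17),
$$\mathbb Ef(\mathcal M)\ge\mathbb E\sum_{j\in\mathcal M}\log(pN\rho_j^{-\alpha})-Ck\ge\mathbb E|\mathcal M|\log(pS)-Ck .$$
By (16), $\mathbb E|\mathcal M|\ge k(1-(\nu L)^{-1/2})$. Also $\log(pS)\le\log\gamma\le\frac\alpha2\log(\nu L)$. The unmatched antennas therefore cost at most $Ck$. ∎

**Proof of part (b).** Here $L=1$ and $K\le N$. If $N<2\alpha$, then $\gamma\le C$ and there is nothing to prove. Otherwise, compare the MMSE receiver with the partial zero-forcing receiver of [2], which nulls the $\lfloor N/2\rfloor$ interferers nearest the base station.

The user is within distance 1 of its base station. Its signal gain is therefore at least a Gamma variable of shape $\lceil N/2\rceil$, whose mean logarithm is at least $\log N-C$.

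Let $r_u$ be the distance to the $u$th nearest point of a planar Poisson process of intensity $K$. Then $\pi Kr_u^2$ is Gamma of shape $u$, so $\mathbb Er_u^{-\alpha}\le C(K/u)^{\alpha/2}$ for $u\ge\alpha$. Summing over $u>N/2$, the residual interference has mean at most $CPI_0$. By Jensen's inequality, the mean rate per user is at least $\log\big(N/(P^{-1}+I_0)\big)-C$. ∎

## 6. Proof of Theorem 2

Let $L$ be the smallest power of 4 with $k:=NL\ge T$. Then
$$\log L=\log^+(T/N)+O(1).$$
Clusters of $L$ cells are used only in the analysis. The decoder sees the whole network.

### 6.1 Converse

Treat all users as one transmitter. The channel is memoryless from block to block, so feedback does not increase its capacity. It therefore suffices to bound $I(X;Y)/(TB)$ for an arbitrary random $J\times T$ input $X$ with $\mathbb E\|X\|_F^2\le JTP$.

For each box $Q$, put
$$\Sigma_Q=I_T+X^*W_QX,\qquad W_Q=\operatorname{diag}(w_Q(x_j)).$$
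Say that $\hat\Sigma$ *brackets* $\Sigma$ if $\hat\Sigma\preceq\Sigma\preceq2\hat\Sigma$. We first describe brackets for all clusters, at a cost per cluster that does not depend on $P$.

*Step 1: describing the covariances.* The Hermitian matrices between $I$ and $2^{\alpha+1}I$ form a set of real dimension $T^2$. By a volume argument, this set has a $\frac14$-net in operator norm with at most $e^{CT^2}$ points. Subtracting $I/4$ from each net point gives a family that brackets every matrix in the set.

Suppose $\hat\Sigma'$ brackets $\Sigma'$, and $\Sigma'\preceq\Sigma\preceq2^\alpha\Sigma'$. Then $\hat\Sigma'^{-1/2}\Sigma\hat\Sigma'^{-1/2}$ lies in the set above. So, given $\hat\Sigma'$, a bracket for $\Sigma$ can be specified with $CT^2$ nats. By (8), this applies to every parent and child.

To start at the root, let $u_0=\lceil\log_2(1+\|X\|_F^2)\rceil$ and consider the matrices
$$I+2^{-u}X^*W_\Omega X,\qquad u=u_0,u_0-1,\dots,0.$$
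The identity brackets the first, and the same procedure passes from each to the next.

There are at most $2B/L$ boxes of at least $L$ cells. We thus obtain a discrete function $\mathcal D$ of $X$ that specifies a bracket $\hat\Sigma_Q$ for every cluster, with
$$\mathsf H(\mathcal D)\le CT^2\big(B/L+\log(2+JTP)\big).\tag{18}$$

*Step 2: revealing part of the fading.* By (9), the channel matrix of a cluster $Q$ can be written as $\hat H_Q+G_QW_Q^{1/2}$. Here $G_Q$ is standard Gaussian, and $\hat H_Q$ is independent of it, with independent Gaussian entries of variance $\ell_{bj}-w_Q(x_j)$.

Reveal $\hat H=(\hat H_Q)_Q$ to the decoder. Given $(X,\hat H)$, the rows of the matrices $Y_Q-\hat H_QX$ are independent Gaussians, and those in cluster $Q$ have covariance $\Sigma_Q$. Hence
$$I(X;Y)\le\mathsf H(\mathcal D)+\sum_Q\Big[\mathsf h(Y_Q\mid\hat H_Q,\mathcal D)-k\,\mathbb E\log\det(\pi e\Sigma_Q)\Big].\tag{19}$$

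*Step 3: whitening.* Put $\tilde Y=Y_Q\hat\Sigma_Q^{-1/2}$. Since $\det\hat\Sigma_Q\le\det\Sigma_Q$, the term for $Q$ in (19) is at most
$$\mathsf h(\tilde Y\mid\hat H_Q,\mathcal D)-kT\log\pi e.$$
Let $\tilde x_t$ be column $t$ of $X\hat\Sigma_Q^{-1/2}$. Column $t$ of $\tilde Y$ equals $\hat H_Q\tilde x_t$ plus a noise. Given $(X,\hat H)$, this noise is centered and white, with variance
$$\sigma_t=\big(\hat\Sigma_Q^{-1/2}\Sigma_Q\hat\Sigma_Q^{-1/2}\big)_{tt},\qquad\text{and}\qquad \tilde x_t^*W_Q\tilde x_t\le\sigma_t\le2 .$$

Put $\Gamma_t=\mathbb E[\tilde x_t\tilde x_t^*\mid\mathcal D]$. This matrix is independent of $\hat H_Q$ and has $\operatorname{tr}W_Q\Gamma_t\le2$. Given $(\hat H_Q,\mathcal D)$, column $t$ has second-moment matrix at most $2I+\hat H_Q\Gamma_t\hat H_Q^*$. Lemma 5 applies to $\hat H_Q$, so
$$\mathbb E\log\det(2I+\hat H_Q\Gamma_t\hat H_Q^*)\le k\log4+\Delta_Q .$$
Sum the Gaussian entropy bounds over the $T$ columns. The term for $Q$ in (19) is then at most $T(k\log4+\Delta_Q)$.

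Now divide by $TB$, average over positions, and let $B\to\infty$. By (18) and Lemma 5,
$$\mathcal C_{\rm nc}\le\frac{CT}L+CN+\mu\Big(\frac\alpha2-1\Big)\log L+\frac\alpha2N\log^+\frac KN .$$
Since $T/L\le N$ and $N\log^+(K/N)\le K$, the upper bound follows.

### 6.2 Achievability

We may assume $T>N$, so that $T\le k\le4T$. Use the active users of Proposition 7, with independent Gaussian symbols of power
$$p=1/I_0\le(4T)^{\alpha/2-1}\le P.$$
Joint decoding achieves the sum rate $I(X;Y)/T$. With $H$ the full channel matrix,
$$I(X;Y)\ge I(X;Y\mid H)-I(H;Y\mid X).$$

The inputs are independent, so $I(X;Y\mid H)\ge\sum_QI(X_Q;Y_Q\mid H)$. By Proposition 7, this has mean at least $TB\mu(\log\gamma-C)$.

For the second term, apply (7) at each antenna:
$$I(H;Y\mid X)\le N\sum_b\sum_{j\text{ active}}\log(1+pT\ell_{bj}).$$
Here $pT\le r^\alpha$, where $r^2=k/\mu$. By (11) with $s=1$, the users outside the cell of $b$ contribute at most $C\mu r^2\le CT$ to the mean of the inner sum. By (10), those inside contribute at most $\mu\log(1+r^\alpha)+CK\le C(T+K)$.

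The loss per cell and symbol is therefore at most $CN(T+K)/T\le C(N+K)$. Finally, $\log\gamma\ge(\frac\alpha2-1)\log(T/N)$. ∎

## 7. Scope

The constants have not been optimized, and the exact additive constant in Theorem 1 is not determined. That theorem assumes fading that is independent from symbol to symbol, and no feedback. In both theorems the network size tends to infinity before the power does. This order is necessary, because in a fixed finite network one can silence all users but one and obtain an unbounded rate. The regime with unknown fading, no cooperation and $N\to\infty$, where pilot contamination arises, is not settled here.
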